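\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cantor}{2^\gw}
\newcommand{\baire}{\gw^\gw}
\newcommand{\bintree}{2^{<\gw}}
\newcommand{\gwtree}{\gw^{<\gw}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\addM}{\mathrm{add}(\mathcal{M})}
\newcommand{\cat}{{}^\frown}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Which hypergraphs give proper forcings}
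\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borel anticliques of countably many analytic hypergraphs generate a $\gs$-ideal. Zapletal proved that its quotient forcing is proper when the hypergraphs are actionable, and asked for a characterization of properness. We give one that is valid for all analytic hypergraphs. For locally countable hypergraphs we prove a converse to Zapletal's theorem: the quotient is proper exactly when the ideal is actionable below a dense set of conditions. This property is $\bPi^1_4$-complete, and the properness of the forcing given by a single Borel hypergraph can be independent of ZFC.
\end{abstract}

\section{Introduction}

This paper determines when the forcings introduced by Zapletal in \cite{z:hyper} are proper. They are defined as follows.

\begin{definition}
Let $X$ be a Polish space.
\begin{enumerate}
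\item A \emph{hypergraph} is a set $G\subset X^\gw$. Its elements are \emph{edges}, and their entries are \emph{vertices}. A finite edge is represented by repeating its last vertex. Write $G\restriction A=G\cap A^\gw$, and call $A$ an \emph{anticlique} if this set is empty.
\item For a countable family $\cG$ of analytic hypergraphs, $I_\cG$ is the $\gs$-ideal generated by the Borel sets which are anticliques for some member of $\cG$. For $I=I_\cG$, the poset $P_I$ consists of the $I$-positive Borel sets under inclusion.
\item $\cG$ is \emph{locally countable} if there is a countable Borel equivalence relation such that each edge of each member of $\cG$ lies in one class. It is \emph{actionable} if such a relation is induced by a Borel action of a countable group which permutes the members of $\cG$. The ideal of an actionable family is also called actionable.
\end{enumerate}
\end{definition}

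The main theorem of \cite{z:hyper}, Theorem 2.2 there, says that actionable ideals have proper quotients. The same paper proves properness for nearly open hypergraphs and refutes it for locally countable acyclic graphs with nontrivial quotient. Its Question 1.2 asks for the exact dividing line. Our answer uses a notion of smallness for sets of edges which mentions neither models nor generic extensions.

\begin{definition}
Let $I=I_\cG$. For $H\subset X^\gw$, $i\in\gw$ and $B\subset X$ put $H[i,B]=\{e\in H\colon e(i)\in B\}$. The \emph{thin} hypergraphs form the smallest class of analytic hypergraphs such that
\begin{itemize}
\item[(T1)] the empty set is thin, and so is a countable union of thin hypergraphs;
\item[(T2)] $H$ is thin if for some $i$ the set $\{B\in P_I\colon H[i,B]$ is thin$\}$ is dense in $P_I$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{generaltheorem}
Let $\cG$ be a countable family of analytic hypergraphs on a Polish space and $I=I_\cG$. The following are equivalent:
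\begin{enumerate}
\item $P_I$ is proper;
\item there are no $G\in\cG$ and $A\in P_I$ such that $G\restriction A$ is thin;
\item $P_I$ forces $([\cont]^{\aleph_0})^V$ to be stationary in $[\cont^V]^{\aleph_0}$.
\end{enumerate}
Under the Continuum Hypothesis, they hold if and only if $P_I$ preserves $\aleph_1$.
\end{theorem}

In the locally countable case, the sufficient condition of \cite{z:hyper} is also necessary once it is localized. Say that $I$ is \emph{$E$-invariant on} a Borel set $B$ if $[N]_E\cap B\in I$ for every Borel set $N\subset B$ in $I$.

\begin{theorem}
\label{conversetheorem}
Let $\cG$ be locally countable, as witnessed by $E$, and let $I=I_\cG$. The following are equivalent:
\begin{enumerate}
\item $P_I$ is proper;
\item every countable set of ordinals in the $P_I$-extension is covered by a set which is countable in the ground model;
\item the conditions on which $I$ is $E$-invariant are dense in $P_I$;
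\item the conditions $B$ such that $I\restriction B$ is actionable are dense in $P_I$.
\end{enumerate}
If they fail and $\addM=\cont$, then some condition forces $\cont^V$ to be countable.
\end{theorem}

One might hope for a simpler criterion, such as a forbidden configuration in the style of \cite{kst}. The next theorem shows that the quantifiers in item (3) cannot be reduced, and that no criterion for properness is absolute.

\begin{theorem}
\label{complexitytheorem}
\begin{enumerate}
\item For every $\Pi^1_4$ sentence $\phi$ there is a definition of a locally countable Borel hypergraph $G$ for which ZFC proves that $P_{I_G}$ is proper if and only if $\phi$ holds.
\item Let $E$ be a countable Borel equivalence relation. Among the analytic hypergraphs whose edges lie in $E$-classes, properness of the quotient is a $\bPi^1_4$ property of the code. For a suitable $E$ it is $\bPi^1_4$-complete.
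\end{enumerate}
\end{theorem}

Section~\ref{propersection} proves the first two theorems, and Section~\ref{complexitysection} the third. Two further problems from \cite{z:hyper} are settled on the way. The ideal $L$ of \cite[Section 5.2]{z:hyper} has an improper quotient (Theorem~\ref{planetheorem}), so the countable group in Zapletal's theorem cannot be replaced by a compact one. Also, a proper hypergraph forcing need not be 1-non-elementary proper (Corollary~\ref{nepcorollary}). The last section holds the auxiliary facts.

The closest earlier work is \cite{z:hyper} itself. The proof of properness below abstracts the Baire category arguments of its Claims 2.5 and 6.6, and the latter follows the Gandy--Harrington method used in \cite{kst}. The improperness of the forcing associated with the graph $G_0$ of \cite{kst} goes back to \cite[Theorem 4.7.20]{z:book}. Both \cite{z:hyper} and Gaspar and Geschke \cite{gg} repair that forcing by closing the ideal under translations; Theorem~\ref{conversetheorem} shows that some invariance is unavoidable. For general definable ideals, Schilhan \cite{schilhan} has shown that properness is equivalent to weak universality, a property of generic points over countable models and their forcing extensions. Theorem~\ref{generaltheorem} is specific to hypergraphs and does not use that result. Its item (3) is an instance of the reasonableness of Foreman and Magidor \cite{fm}.

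We do not know whether the cardinal hypotheses in the collapsing statements are needed. The hypergraphs of Theorem~\ref{complexitytheorem} have infinite edges, and its upper bound uses local countability. Thus the following remain open.

\begin{question}
Does ZFC prove that $P_{I_\cG}$ is proper whenever it preserves $\aleph_1$?
\end{question}

\begin{question}
Is properness absolute for analytic graphs? Is it a projective property of arbitrary analytic hypergraphs?
\end{question}

Results of \cite{z:hyper} are numbered as in its arXiv version. The symbol $\addM$ denotes the additivity of the meager ideal. The empty poset counts as proper. A Borel set is regarded as a Polish space by means of any Polish topology with the same Borel sets. For a finite string $s$, $[s]$ is the set of its infinite extensions, and $s\cdot x$ is the result of overwriting the first $|s|$ entries of the sequence $x$ by $s$.

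\section{Properness theorems}
\label{propersection}

\subsection{Thin hypergraphs}

Fix $X$, $\cG$ and $I=I_\cG$. A \emph{model} is a countable elementary submodel of a large $H_\theta$ containing $X$ and $\cG$. For a model $M$, the Borel set of \emph{$M$-generic} points is
$$Y_M=\bigcap\Bigl\{\bigcup(D\cap M)\colon D\in M\text{ is dense in }P_I\Bigr\}.$$
We use two standard facts \cite[Propositions 2.1.2 and 2.2.2]{z:book}. First, $P_I$ adds a point which belongs to a ground model Borel set exactly when that set is in the generic filter. Consequently, a filter on $P_I\cap M$ meeting all dense sets in $M$ has nonempty intersection. Second, $P_I$ is proper if and only if $A\cap Y_M\notin I$ for all models $M$ and all $A\in P_I\cap M$.

An $M$-generic point avoids every Borel set in $I\cap M$, since the conditions disjoint from such a set are dense. So the nonempty sets $B\cap Y_M$ for $B\in P_I\cap M$ form a basis of a topology on $Y_M$, finer than the one inherited from $X$. All references to category in $Y_M$ concern this topology. If $U\subset Y_M$ is open dense, then
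$$D_U=\{B\in P_I\cap M\colon B\cap Y_M\subset U\}$$
is dense in $P_I\cap M$. A filter can meet countably many such sets along with the dense sets in $M$, so $Y_M$ is a Baire space.

\begin{proposition}
\label{edgeproposition}
Let $M$ be a model and $H\in M$ an analytic hypergraph. The following are equivalent:
\begin{enumerate}
\item $H$ is not thin;
\item $H$ has an edge with all vertices in $Y_M$;
\item every comeager subset of $Y_M$ contains all vertices of some edge of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (2). To see that (2) implies (1), generate the thin hypergraphs in transfinitely many stages, and let the rank of one be the stage at which it appears. The rank function belongs to $M$. Suppose that $e\in Y_M^\gw$ belongs to a thin hypergraph $K\in M$, and choose $K$ of least rank. If $K$ is a countable union of hypergraphs of smaller rank, then $M$ contains such a decomposition and all its pieces. One of the pieces contains $e$, which is impossible. Otherwise, there is $i$ such that the set $D\in M$ of all conditions $B$ for which $K[i,B]$ is thin of smaller rank is dense. Then $e(i)\in B$ for some $B\in D\cap M$, and $e\in K[i,B]\in M$ again contradicts the choice of $K$.

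Now assume (1), and let $U_j\subset Y_M$ for $j\in\gw$ be open dense. We construct analytic hypergraphs $H=H_0\supset H_1\supset\dots$ in $M$, none of them thin. When $H_k$ is chosen, fix a continuous surjection $f_k\colon\baire\to H_k$ in $M$ and attach the empty string to $k$. The string $s$ attached to $k$ grows during the construction, and the current hypergraph $H_n$ is always a subset of $f_k''[s]$. There are two kinds of steps.
\begin{itemize}
\item Given $k\leq n$ with attached string $s$, use (T1) to find $m$ such that $H_{n+1}=H_n\cap f_k''[s\cat m]$ is not thin. Replace $s$ by $s\cat m$.
\item Given $i,j\in\gw$, use (T2) and elementarity to find $B\in P_I\cap M$ such that $H_n[i,C]$ is not thin for any condition $C\subset B$. Choose such a $C$ in $D_{U_j}$, and let $H_{n+1}=H_n[i,C]$.
\end{itemize}
Perform the first step infinitely often for each $k$, and the second for each pair $i,j$. Let $z_k\in\baire$ be the union of the strings attached to $k$, and pick $e_n\in H_n$. For every $k$, the sequence $\langle e_n\colon n\in\gw\rangle$ converges to $f_k(z_k)\in H_k$. Its limit $e$ therefore belongs to every $H_k$. By the second kind of step, each vertex of $e$ belongs to $\bigcup D_{U_j}$ for every $j$.

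The second step uses only the density of $D_{U_j}$ in $P_I\cap M$. So we may perform it as well for each $i$ and each of the countably many sets $D\cap M$, where $D\in M$ is dense in $P_I$. Then all vertices of $e$ are in $Y_M$, and hence in $\bigcap_jU_j$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generaltheorem}]
Proper posets preserve stationary sets of countable sets, so (1) implies (3).

To see that (3) implies (2), let $G\in\cG$ and $A\in P_I$. Choose $N\prec H_\theta$ of size $\cont$ with $X,\cG\in N$ and $P_I\subset N$. Let $g\subset P_I$ be a generic filter containing $A$. In $V[g]$, consider the countable $M\prec N$ which contain $X,\cG,A$ and satisfy $g\cap D\cap M\neq\emptyset$ for every dense $D\in M$. They form a club in $[N]^{\aleph_0}$. By (3), one such $M$ belongs to $V$ and is countable there. The ground model Borel set $A\cap Y_M$ contains the generic point, so it is $I$-positive. It is thus not a $G$-anticlique, and $G\restriction A$ is not thin by Proposition~\ref{edgeproposition}.

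To see that (2) implies (1), let $M$ be a model, $G\in\cG$, and let $C\subset X$ be any Borel $G$-anticlique. The set $C\cap Y_M$ has the Baire property in $Y_M$. If it is not meager, there is $B\in P_I\cap M$ such that $(C\cap Y_M)\cup(Y_M\setminus B)$ is comeager. By (2) and Proposition~\ref{edgeproposition}, this set contains all vertices of an edge of $G\restriction B$. These vertices lie in $C$, a contradiction. Thus all sets in $I$ are meager in $Y_M$. For $A\in P_I\cap M$, the set $A\cap Y_M$ is nonempty and open in a Baire space, so it is not in $I$.

Finally, if $\cont=\aleph_1$ and $\aleph_1$ is preserved, then the infinite countable ordinals form a club of ground model sets, and (3) holds. Conversely, proper posets preserve $\aleph_1$.
\end{proof}

To verify properness it is thus enough to find, for each $G$ and $A$, one edge of generic points over one model. We illustrate this with a common generalization of the two properness theorems of \cite{z:hyper}, which could also be obtained by combining their proofs. Recall that $G$ is \emph{nearly open} if for every edge $e$, taken before padding, the vertices other than $e(0)$ have neighborhoods within which they can be moved independently without leaving $G$.

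\begin{example}
Suppose that $I=I_\cG$ is invariant under a Borel action of a countable group, and each $G\in\cG$ either is nearly open or has every edge inside an orbit. Then $P_I$ is proper.
\end{example}

\begin{proof}
Let $G\in\cG$ and $A\in P_I$. Shrink $A$ so that its nonempty relatively open subsets are positive, and let $M$ be a model containing $A$ and the action. The analytic set $\{e(0)\colon e\in G\restriction A\}$ is positive, since otherwise removing a Borel set in $I$ from $A$ would leave an anticlique. By Fact~\ref{basicfact}(2) it contains a condition in $M$. So some $e\in G\restriction A$ has $e(0)\in Y_M$. If $e$ lies in an orbit, then all its vertices are $M$-generic, as the group acts on $P_I$ by automorphisms in $M$. If $G$ is nearly open, move the other vertices to nearby $M$-generic points of $A$. In either case $G\restriction A$ is not thin.
\end{proof}

\subsection{Locally countable hypergraphs}

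\begin{proof}[Proof of Theorem~\ref{conversetheorem}]
The implication from (1) to (2) holds for all posets. A poset which is proper below a dense set of conditions is proper, so (4) implies (1) by \cite[Theorem 2.2]{z:hyper} or by the preceding example.

To see that (3) implies (4), let $I$ be $E$-invariant on $B$. By the Feldman--Moore theorem, $E\restriction B$ is induced by a Borel action of a countable group on $B$. The translates of the hypergraphs $G\restriction B$ for $G\in\cG$ form an actionable family. Their Borel anticliques are the translates of the Borel anticliques of the hypergraphs $G\restriction B$. By invariance, they generate exactly $I\restriction B$.

For the rest, let a countable group $\Gamma$ act on $X$ in a Borel way, inducing $E$. Call $C\in P_I$ \emph{$\gamma$-bad} if $\gamma\cdot C\in I$. Let $\cA_\gamma$ be maximal among the antichains consisting of $\gamma$-bad conditions.

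\begin{claim}
If $A\in P_I$ is compatible with fewer than $\addM$ elements of $\bigcup_\gamma\cA_\gamma$, then $I$ is $E$-invariant on some condition $B\subset A$.
\end{claim}

\begin{proof}
Consider the sets $\gamma\cdot C$, where $\gamma\in\Gamma$ and $C\in\cA_\gamma$ is compatible with $A$. They belong to $I$ and there are fewer than $\addM$ of them. By Fact~\ref{basicfact}(4), some condition $B\subset A$ is disjoint from them all.

Let $N\subset B$ be a Borel set in $I$. If $[N]_E\cap B$ is positive, then so is $C'=B\cap\gamma^{-1}\cdot N$ for some $\gamma$. The condition $C'$ is $\gamma$-bad, so it is compatible with some $C\in\cA_\gamma$. Then $C$ is compatible with $A$, and $\gamma\cdot(C\cap C')$ is a nonempty subset of $B\cap\gamma\cdot C$. This contradicts the choice of $B$.
\end{proof}

If (2) holds, then densely many conditions are compatible with only countably many elements of each $\cA_\gamma$, and the claim gives (3). Suppose finally that $\addM=\cont$ and $A$ witnesses the failure of (3). By the claim, each condition below $A$ is compatible with $\cont$ many elements of $\bigcup_\gamma\cA_\gamma$. As $\cont$ has uncountable cofinality, it is compatible with $\cont$ many elements of a single $\cA_\gamma$. Now apply Proposition~\ref{collapseproposition}.
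\end{proof}

\subsection{Limitations}

Consider two graphs on $\cantor\times\cantor$: one connects distinct points with the same first coordinate, and the other connects distinct points with the same second coordinate. Let $L$ be the associated $\gs$-ideal. The properness of $P_L$ is left open in \cite[Section 5.2]{z:hyper}. Both graphs are invariant under the transitive action of the compact group $\cantor\times\cantor$ on itself, so the only part of actionability missing here is the countability of the group.

\begin{theorem}
\label{planetheorem}
Some compact condition in $P_L$ forces $\cont^V$ to be countable.
\end{theorem}

\begin{proof}
Let $W$ be the space of functions from $\bintree$ to $2$. For $x\in W$ and $b\in\cantor$, let $x^b$ be $x$ with its values on the initial segments of $b$ reset to zero. The map $\langle x,b\rangle\mapsto\langle x,\langle b,x^b\rangle\rangle$ embeds $Z=W\times\cantor$ into a product of two Cantor spaces. Identify $Z$ with its image. The first graph then connects $\langle x,b\rangle$ with $\langle x,b'\rangle$ when $b\neq b'$. The second connects $\langle x,b\rangle$ with $\langle x',b\rangle$ when $x\neq x'$ and the two differ only on initial segments of $b$.

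For large $n$, a given basic open subset of $Z$ is preserved by the homeomorphism flipping $b(n)$, and by the homeomorphism flipping $x(b\restriction n)$. Hence a nonmeager Borel subset of $Z$ contains edges of both graphs, and $Z\notin L$.

For $s\in\bintree$ let $Z_s=\{\langle x,b\rangle\colon s\not\subset b\}$. Let $r_s$ be the function on $Z_s$ sending $\langle x,b\rangle$ to $x\restriction\{t\colon s\subset t\}$. It is constant on every edge of either graph inside $Z_s$. Its positive fibers form an antichain $\cA_s$.

Let $B\subset Z$ be a condition, and put $R_s=\{r\colon B\cap r_s^{-1}\{r\}\notin L\}$. We show that some $R_s$ is uncountable. Suppose not. By Proposition~\ref{fiberproposition}, the Borel sets $\{z\in B\cap Z_s\colon r_s(z)\notin R_s\}$ belong to $L$. Remove them all from $B$ to get a condition $B'$. Let $Q$ be the countable set of those $x\in W$ for which there is $n$ such that $x\restriction\{t\colon s\subset t\}\in R_s$ for all $s\in 2^n$. If $\langle x,b\rangle,\langle x,b'\rangle\in B'$ and $b\restriction n\neq b'\restriction n$, then for each $s\in 2^n$ one of the two points is in $Z_s$, and so $x\in Q$. Thus $B'\setminus(Q\times\cantor)$ is an anticlique of the first graph. But $Q\times\cantor$ is a countable union of closed anticliques of the second graph. This puts $B'$ in $L$, a contradiction.

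The sets $R_s$ are analytic by Fact~\ref{basicfact}(1), so one of them has size $\cont$. Thus every condition below $Z$ is compatible with $\cont$ many elements of some $\cA_s$, and Proposition~\ref{collapseproposition} applies.
\end{proof}

\section{The complexity of properness}
\label{complexitysection}

Fix an analytic relation $\Theta\subset\baire\times\baire$. We build a locally countable hypergraph whose quotient is proper exactly when $\exists w\,\forall v\ \Theta(w,v)$. Each edge will carry a finite list of instructions, and any positive set can be shrunk so as to append an instruction to the lists of all its edges. An instruction can destroy the invariance of the ideal, but only if it refutes every candidate for $w$ listed so far. Appending a true witness $w$ therefore disables all later instructions.

\subsection{The hypergraph}

Let $E_0$ be eventual equality on $\baire$. For $t,p\in\gwtree$ write $t\prec p$ if $t$ and $p$ are incompatible and $t$ is smaller at their first difference. This relation is transitive, and on strings of a fixed length it is the lexicographic order.

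Let $\Lambda=\gwtree\times\baire\times(\baire)^\gw$. Fix an arithmetical assignment $\lambda\mapsto f_\lambda$ of increasing functions in $\baire$ to the elements of $\Lambda$, with pairwise almost disjoint ranges. A \emph{pattern} is a finite sequence $\gs\in\Lambda^{<\gw}$. Put
$$a_\gs=\rng(f_{\gs(0)}\circ\dots\circ f_{\gs(|\gs|-1)}),\qquad a_\emptyset=\gw.$$
These sets are infinite. They decrease strictly when the pattern is extended, and incompatible patterns give almost disjoint sets. Therefore
\begin{equation}
\label{patternequation}
a_\tau\subset a_\gs\quad\text{if and only if}\quad\tau\text{ extends }\gs.
\end{equation}

\begin{definition}
\begin{enumerate}
\item A pattern $\gs=\langle\langle p_i,w_i,v_i\rangle\colon i<m\rangle$ is \emph{allowed} at $t\in\gwtree$ if for every $i<m$ with $t\prec p_i$ there is $j\leq i$ such that $\Theta(w_j,v_i(j))$.
\item $G^*$ is the hypergraph of all $e\in(\baire)^\gw$ whose vertices are pairwise $E_0$-related and for which there are $t$ and $\gs$ such that all vertices extend $t$ and $\{e(i)(|t|)\colon i\in\gw\}=a_\gs$. Here $t$ and $\gs$ are unique; they are the \emph{root} and the \emph{pattern} of $e$.
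\item $G_\Theta$ consists of the edges of $G^*$ whose pattern is allowed at their root, and $I_\Theta$ is its $\gs$-ideal.
\end{enumerate}
\end{definition}

Both hypergraphs are analytic. The transitivity of $\prec$ gives the following monotonicity:
\begin{equation}
\label{monotoneequation}
\text{if $\gs$ is allowed at $t$ and $t\preceq t'$, then $\gs$ is allowed at $t'$.}
\end{equation}
For a closed set $C\subset\baire$, a \emph{node} of $C$ is a string $t$ with $C\cap[t]\neq\emptyset$. Its \emph{successor set} is $\{x(|t|)\colon x\in C\cap[t]\}$, and $t$ is \emph{splitting} if this set has at least two elements.

\begin{proposition}
\label{positiveproposition}
A nonempty closed set $C\subset\baire$ is $I_\Theta$-positive if
\begin{enumerate}
\item any two nodes extend to nodes $s,s'$ of equal length with $s'\cdot(C\cap[s])=C\cap[s']$;
\item every node extends to a node $t$ whose successor set is $a_\tau$ for a pattern $\tau$ allowed at $t$.
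\end{enumerate}
In particular, $\baire\notin I_\Theta$.
\end{proposition}

\begin{proof}
Let $D\subset C$ be Borel and nonmeager in $C$. It is comeager in $C\cap[t]$ for some $t,\tau$ as in (2). By (1), for each $m\in a_\tau$ the $E_0$-saturation of $D\cap[t\cat m]$ is comeager in $C$. So a single $E_0$-class meets all the sets $D\cap[t\cat m]$, and this yields a $G_\Theta$-edge in $D$. Thus all sets in $I_\Theta$ are meager in $C$. For the last sentence use the empty pattern.
\end{proof}

\subsection{A fusion argument}

The function $\gs\mapsto\gs^+$ in the next proposition need not be definable.

\begin{proposition}
\label{fusionproposition}
Let $u\in\gwtree$ and let $A\subset[u]$ be a Borel $I_\Theta$-positive set. Suppose that each pattern $\gs$ is assigned an extension $\gs^+$ which is allowed at every $t\supset u$ at which $\gs$ is allowed. Then there is a closed $I_\Theta$-positive set $C\subset A$ such that each splitting node $t$ of $C$ has successor set $a_{\gs^+}$ for some $\gs$ allowed at $t$.
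\end{proposition}

\begin{proof}
Fix a complete metric $d$ for a Polish topology on $A$ which refines the usual topology and has the same Borel sets. Fix also a bijection $n\mapsto\langle i_n,k_n\rangle$ from $\gw$ onto $\gw\times(\gw\setminus\{0\})$ with $i_n\leq n$. We construct decreasing positive Borel sets $B_n$, strictly increasing strings $s_n$, and finite sets $S_n\ni s_n$ of strings of length $|s_n|$, such that
\begin{equation}
\label{fusionequation}
B_n\subset[s_n],\quad\text{and for all $s\in S_n$,}\quad s_n\preceq s\ \text{ and }\ s\cdot B_n\subset A.
\end{equation}
Start with $B_0=A$, $s_0=u$ and $S_0=\{u\}$. Step $n$ has three parts.

\medskip\noindent\emph{Choosing a splitting node.} The Borel function on $B_n$ sending $x$ to the set $\{r\in\gwtree\colon[x]_{E_0}\cap B_n\cap[r]\neq\emptyset\}$ is constant on edges. By Proposition~\ref{fiberproposition} it has a positive fiber $B'_n$. Every class of $E_0\restriction B'_n$ is dense in $B'_n$. Remove from $B'_n$ all those sets $B'_n\cap[r]$ which belong to $I_\Theta$, and pick a $G_\Theta$-edge in the remainder. Let $t_n\supset s_n$ be its root and $\gs_n$ its pattern. Put $b_n=a_{\gs_n^+}$ and $m_n=\min b_n$. Since $b_n\subset a_{\gs_n}$, the set $B'_n\cap[t_n\cat m]$ is positive for every $m\in b_n$.

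\medskip\noindent\emph{Attending to one successor.} Write $i=i_n$. Let $l$ be the $k_n$-th element of $b_i$, counting from zero, so that $l>m_i$. Every point of $B'_n\cap[t_n\cat m_n]$ belongs to $B'_i$, and so it is $E_0$-related to a point of $B'_i\cap[t_i\cat l]$. By countable additivity, there are strings $s_{n+1}\supset t_n\cat m_n$ and $r_n\supset t_i\cat l$ of equal length and a positive Borel set $B_{n+1}\subset B'_n\cap[s_{n+1}]$ such that $r_n\cdot B_{n+1}\subset B_i$.

\medskip\noindent\emph{Copying.} Put
$$S_{n+1}=\{s\cdot s_{n+1}\colon s\in S_n\}\cup\{s\cdot r_n\colon s\in S_{i}\},$$
and in either case call the new string a \emph{child} of $s$. If $s'\in S_{n+1}$ is a child of $s\in S_j$, then $s'\cdot B_{n+1}\subset s\cdot B_j$. Also $s_{n+1}\preceq s'$: if $s\neq s_j$ this follows from $s_j\prec s$, and otherwise $s'$ is $s_{n+1}$ or $r_n$, where $s_{n+1}\prec r_n$ because $m_i<l$. Thus (\ref{fusionequation}) is maintained. Finally, shrink $B_{n+1}$ so that each of the finitely many sets $s'\cdot B_{n+1}$ for $s'\in S_{n+1}$ has $d$-diameter less than $2^{-n}$.

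\medskip
Let $T$ be the tree of initial segments of the strings in $\bigcup_nS_n$, and let $C$ be its set of branches. All these strings are descendants of $u$. By the bookkeeping, a string $s\in S_i$ has exactly one child extending $(s\cdot t_i)\cat m$ for each $m\in b_i$, and no other children. So the splitting nodes of $C$ are exactly the strings $s\cdot t_i$ for $i\in\gw$ and $s\in S_i$, and the successor set of $s\cdot t_i$ is $a_{\gs_i^+}$. Since $t_i\preceq s\cdot t_i$, the pattern $\gs_i$ is allowed at $s\cdot t_i$ by (\ref{monotoneequation}), and then so is $\gs_i^+$.

Every $x\in C$ is the union of a sequence of strings $s^k\in S_{n_k}$, each a child of the preceding one. The nonempty sets $s^k\cdot B_{n_k}\subset A$ decrease, and their $d$-diameters tend to zero. Points chosen from them converge in $d$ to a point of $A$, and in the usual topology to $x$. Hence $C\subset A$.

It remains to check that Proposition~\ref{positiveproposition} applies. We have just verified its second assumption. For the first, note that the rule generating the descendants of $s\in S_n$ depends only on $n$. So $s'\cdot(C\cap[s])=C\cap[s']$ for all $s,s'\in S_n$. Moreover, every node has an extension in $S_n$ for all sufficiently large $n$.
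\end{proof}

\begin{theorem}
\label{codingtheorem}
The poset $P_{I_\Theta}$ is proper if and only if $\exists w\,\forall v\ \Theta(w,v)$.
\end{theorem}

\begin{proof}
We use item (3) of Theorem~\ref{conversetheorem}. Suppose first that $w$ is a witness, and let $A$ be a condition. Let $\gs^+=\gs\cat\langle\emptyset,w,v\rangle$, where $v$ is arbitrary. If $\gs$ is allowed at $t$, then so is \emph{every} extension of $\gs^+$, because the index $j=|\gs|$ takes care of all $i\geq|\gs|$. Apply Proposition~\ref{fusionproposition} with $u=\emptyset$ to get $C\subset A$.

The root $t$ of a $G^*$-edge in $C$ is a splitting node of $C$. By (\ref{patternequation}), the pattern of the edge extends $\gs^+$ for some $\gs$ allowed at $t$. Therefore $G_\Theta\restriction C=G^*\restriction C$. For strings $s,s'$ of equal length, the map $x\mapsto s'\cdot x$ is an isomorphism of $G^*\restriction[s]$ with $G^*\restriction[s']$, so the ideal of $G^*$ is closed under $E_0$-saturation. It follows that $I_\Theta$ is $E_0$-invariant on $C$. As $A$ was arbitrary, the poset is proper.

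Now suppose that there is no witness, and let $B$ be any condition; conditions exist by Proposition~\ref{positiveproposition}. We show that $I_\Theta$ is not $E_0$-invariant on $B$. The points which are lexicographically least in their class of $E_0\restriction B$ form a Borel anticlique. By countable additivity, there are strings $s\prec u$ of equal length such that $A=\{x\in B\cap[u]\colon s\cdot x\in B\}$ is positive.

Given $\gs=\langle\langle p_i,w_i,v_i\rangle\colon i<m\rangle$, pick any $w_m$, and choose $v_m$ so that $\Theta(w_j,v_m(j))$ fails for all $j\leq m$. Let $\gs^+=\gs\cat\langle u,w_m,v_m\rangle$. The new entry imposes no restriction at strings extending $u$. On the other hand, no extension of $\gs^+$ is allowed at any string extending $s$. Let $C\subset A$ be given by Proposition~\ref{fusionproposition}. A $G^*$-edge in $s\cdot C$ has a root extending $s$, and by (\ref{patternequation}) its pattern extends some $\gs^+$. So $s\cdot C$ is a closed $G_\Theta$-anticlique contained in $B$, while its saturation contains the positive set $C\subset B$.
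\end{proof}

\subsection{Completeness}

To make part (2) of Theorem~\ref{complexitytheorem} precise, let $E$ live on $X$. Fix an analytic set $U\subset\baire\times X^\gw$ such that for every analytic $U'\subset\baire\times X^\gw$ there is a continuous function $h$ with $U'_z=U_{h(z)}$ for all $z$. The hypergraph coded by $z$ consists of those edges in $U_z$ which lie in a single $E$-class. Write $I^z$ for its $\gs$-ideal.

\begin{proof}[Proof of Theorem~\ref{complexitytheorem}]
For (1), write $\phi$ as $\forall y\,\exists w\,\forall v\ \Theta_y(w,v)$, where the matrix is $\Sigma^1_1$ in $y,w,v$. Let $G$ be the hypergraph on $\baire\times\baire$ which has a copy of $G_{\Theta_y}$ on each set $\{y\}\times\baire$, and no other edges. It is $\Sigma^1_1$, and its edges lie in the classes of the product $E$ of equality with $E_0$. By Propositions~\ref{positiveproposition} and~\ref{fiberproposition}, the sets $\{y\}\times\baire$ form a maximal antichain of $P_{I_G}$. Below the $y$-th of them, the poset is $P_{I_{\Theta_y}}$. By Theorem~\ref{codingtheorem}, $P_{I_G}$ is proper if and only if $\phi$ holds. Proposition~\ref{borelproposition} replaces $G$ by a Borel hypergraph.

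The construction of $G$ is uniform in an additional real parameter of $\phi$. This proves the hardness in (2) for this $E$. For the upper bound, let $E$ be arbitrary. By Theorem~\ref{conversetheorem}, $P_{I^z}$ is proper if and only if
$$\forall A\notin I^z\ \exists B\subset A\ \bigl(B\notin I^z\land\forall N\subset B\ (N\in I^z\to[N]_E\cap B\in I^z)\bigr),$$
where the quantifiers range over Borel codes. By Proposition~\ref{uniformproposition}, the formula following the three quantifiers is a Boolean combination of coanalytic conditions. So the statement is $\bPi^1_4$.
\end{proof}

\begin{example}
The sentence ``all reals are constructible'' and its negation are both $\Pi^1_4$. So one Borel hypergraph gives a proper forcing in the constructible universe and an improper one as soon as a real is added, and another behaves in the opposite way. For a third, properness is equivalent to the existence of sharps for all reals.
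\end{example}

The iteration theorems of \cite[Section 5.3]{z:hyper} assume a strengthening of properness. For a countable set $a$ of reals, let $P^a_I$ be the poset of $I$-positive sets which are $\Sigma^1_1$ in finitely many parameters from $a$. Then $P_I$ is \emph{1-non-elementary proper} if there is a real $u$ such that, for all countable $a\ni u$, $P_I^a$ forces its generic point out of every ground model analytic set in $I$. This implies properness and preservation of Baire category \cite[Theorem 5.17]{z:hyper}. The converse for $\bPi^1_1$ on $\bSigma^1_1$ ideals is left open there.

\begin{corollary}
\label{nepcorollary}
There is a $\bPi^1_1$ on $\bSigma^1_1$ $\gs$-ideal, given by one locally countable analytic hypergraph, whose quotient is proper and preserves Baire category but is not 1-non-elementary proper.
\end{corollary}

\begin{proof}
Take $E$ for which properness is $\bPi^1_4$-complete. Consider a countable transitive model of a large fragment of ZFC containing $z$, an enumeration of $a$, and a code for an analytic set $A$. By Proposition~\ref{uniformproposition}, it computes $P^a_{I^z}$ correctly and knows whether $A\in I^z$. It also knows whether this countable poset forces its generic point out of $A$, since that is an assertion about the meagerness of an analytic set. Quantifying over such models shows that 1-non-elementary properness with parameter $u$ is a $\bPi^1_2$ property of $\langle z,u\rangle$; this is the uniform version of \cite[Theorem 5.17(1)]{z:hyper}. So the codes with a 1-non-elementary proper quotient form a $\bSigma^1_3$ subset of the set of codes with a proper quotient. The latter set is not $\bSigma^1_3$, so the inclusion is strict. Any code in the difference works: the ideal is $\bPi^1_1$ on $\bSigma^1_1$ by Fact~\ref{basicfact}(1), and every proper poset of the form $P_{I_\cG}$ preserves Baire category \cite[Section 3.6]{z:hyper}.
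\end{proof}

\section{Appendix: auxiliary facts}

The following is taken from \cite[Theorem 6.1 and Corollary 6.10]{z:hyper}. It does not assume properness.

\begin{fact}
\label{basicfact}
Let $\cG$ be a countable family of analytic hypergraphs on a Polish space $X$, let $I=I_\cG$, and let $Y$ be a Polish space.
\begin{enumerate}
\item $I$ is $\bPi^1_1$ on $\bSigma^1_1$: for analytic $F\subset Y\times X$, the set $\{y\colon F_y\in I\}$ is coanalytic.
\item Every positive analytic set has a positive Borel subset.
\item A Borel set $F\subset Y\times X$ with all vertical sections in $I$ is covered by Borel sets $F_n$, $n\in\gw$, such that for each $n$ all vertical sections of $F_n$ are anticliques of one hypergraph $G_n\in\cG$.
\item Every positive Borel set has a nonempty Borel subset with a Polish topology which has the usual Borel sets and makes all sets in $I$ meager.
\end{enumerate}
\end{fact}

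The next argument occurs in the proof of \cite[Claim 2.12]{z:hyper}.

\begin{proposition}
\label{fiberproposition}
Let $B$ be a Borel $I_\cG$-positive set and $f$ a Borel function from $B$ to a Polish space. If $f$ is constant on the vertices of each edge of $G\restriction B$ for each $G\in\cG$, then $f$ has a positive fiber.
\end{proposition}

\begin{proof}
Otherwise apply Fact~\ref{basicfact}(3) to $\{\langle f(x),x\rangle\colon x\in B\}$. Each Borel set $\{x\in B\colon\langle f(x),x\rangle\in F_n\}$ is a $G_n$-anticlique, and these sets cover $B$.
\end{proof}

\begin{proposition}
\label{uniformproposition}
The relation $A\in I^z$ is coanalytic in $z$ and a code for the analytic set $A$.
\end{proposition}

\begin{proof}
Put the hypergraph coded by $z$ on $\{z\}\times X$, for all $z$ at once. The result is an analytic hypergraph on $\baire\times X$, whose ideal contains $\{z\}\times A$ exactly when $A\in I^z$. Apply Fact~\ref{basicfact}(1).
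\end{proof}

\begin{proposition}
\label{borelproposition}
If $G$ is an analytic hypergraph with no constant edges, there is a Borel hypergraph $G'$ with $\{\rng(e)\colon e\in G'\}=\{\rng(e)\colon e\in G\}$.
\end{proposition}

\begin{proof}
Write $G$ as the projection of a Borel set $F\subset X^\gw\times\cantor$. For $f\in X^\gw$ let $e_f(n)=f(2n)$, and let $z_f(n)=1$ exactly when $f(2n+1)=f(0)$. Put $f$ into $G'$ if $\rng(f)=\rng(e_f)$ and $\langle e_f,z_f\rangle\in F$. Since each edge of $G$ has two distinct vertices, each pair in $F$ arises from some $f\in G'$.
\end{proof}

The last proposition is the standard criterion for collapsing.

\begin{proposition}
\label{collapseproposition}
Let $P$ be a poset of size at most $\cont$, let $p\in P$, and let $\cA_n$ for $n\in\gw$ be antichains. If each $q\leq p$ is compatible with $\cont$ many elements of some $\cA_n$, then $p$ forces $\cont^V$ to be countable.
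\end{proposition}

\begin{proof}
By a recursion of length $\cont$, assign to the pairs $\langle q,\alpha\rangle$ with $q\leq p$ and $\alpha<\cont$ distinct pairs $\langle n,a\rangle$ such that $a\in\cA_n$ is compatible with $q$. Label $\langle n,a\rangle$ by $\alpha$. In the extension, send $n$ to the label of $\langle n,a\rangle$, where $a$ is the element of $\cA_n$ in the generic filter, whenever these exist. By density, $p$ forces this partial function to be onto $\cont^V$.
\end{proof}

\end{document}
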